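\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[An extended Vinogradov mean value theorem]{A short proof of an extended Vinogradov mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_d(\ba;N)=\sum_{1\le n\le N}e(\alpha_dn^d+\cdots+\alpha_1n)$. Oh and Yeon obtained sharp bounds for moments of $f_d$ over the region $0\le\alpha_{d-1}<N^{-u}$, assuming a small cap estimate for the moment curve in $\R^d$. We give a short proof of their theorem from the same inputs, for all $d\ge2$ and in the full range of exponents. It works one level set of $f_d$ at a time, and compares the Fourier coefficients of two non-negative kernels.

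In a separate final section, we show that the small cap estimate can be replaced by the ordinary decoupling theorem of Bourgain, Demeter and Guth. This gives an unconditional proof in every degree that uses no result from small cap decoupling theory.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a theorem of Oh and Yeon \cite{OY} on mean values of Weyl sums over thin sets. For $d\ge2$ and $\ba=(\alpha_d,\ldots,\alpha_1)\in\R^d$, write
\[
f_d(\ba;N):=\sum_{1\le n\le N}e(\alpha_dn^d+\cdots+\alpha_1n).
\]
The expected size of such mean values is given by Wooley's extended main conjecture.

\begin{conjecture}[{\cite[Conjecture 8.2]{Woo23}}]\label{conj:ext}
If $p>0$ and $\mathfrak D\subseteq[0,1)^d$ has measure $\mes(\mathfrak D)\gg N^{1-d(d+1)/4}$, then
\[
\int_{\mathfrak D}|f_d(\ba;N)|^p\,d\ba\ll N^\epsilon\bigl(N^{p/2}\mes(\mathfrak D)+N^{p-d(d+1)/2}\bigr).
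\]
\end{conjecture}

For the whole cube, this is the theorem of Bourgain, Demeter and Guth \cite{BDG} and of Wooley \cite{Woo16,Woo19}. Demeter, Guth and Wang \cite{DGW} introduced small cap decoupling to treat sets on which the leading coefficient $\alpha_d$ is small. Oh and Yeon restricted the next coefficient instead, and studied
\[
\mathcal I_{p,d}(u;N):=\int_{\mathfrak D_u}|f_d(\ba;N)|^p\,d\ba,\qquad
\mathfrak D_u:=[0,1)\times[0,N^{-u})\times[0,1)^{d-2}.
\]
We reprove the following estimates.

\begin{theorem}\label{thm:main}
Let $d\ge2$.

(i) If $0<u\le1$ and $p>0$, then
\[
\mathcal I_{p,d}(u;N)\ll N^\epsilon\bigl(N^{p-d(d+1)/2}+N^{p/2-u}\bigr).
\]

(ii) If $1<u\le d-1$ and $p\ge d(d+1)-\frac{2d}{d+1-u}$, then
\[
\mathcal I_{p,d}(u;N)\ll N^{p-d(d+1)/2+\epsilon}.
\]
\end{theorem}

The cases $d=2$ and $d=3$ are \cite[Theorems 1.2 and 1.3]{OY}. The general case is \cite[Theorem 1.6]{OY}, where it is obtained under the following hypothesis, a special case of \cite[Conjecture 2.5]{DGW}.

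\begin{conjecture}\label{conj:cap}
If $d\ge2$, $0\le\sigma\le d-1$ and $p$ is a positive even integer, then
\[
\int_{[0,N^{-\sigma})\times[0,1)^{d-1}}|f_d(\ba;N)|^p\,d\ba\ll N^\epsilon\bigl(N^{p-d(d+1)/2}+N^{p/2-\sigma}\bigr).
\]
\end{conjecture}

This was proved in \cite{DGW} for $d=2$, and by Guth and Maldague \cite{GM} for $d=3$. For $d\ge4$ it is proved in a recent preprint of Jeong and Oh \cite{JO}, which builds wave envelope estimates on the sharp square function estimates for the moment curve and takes more than sixty pages to do so. The only earlier route to Theorem \ref{thm:main} that we know is \cite{OY} combined with these papers. We shorten both parts of that route.

\medskip

First, sections \ref{sec2} to \ref{sec4} contain a complete proof of \cite[Theorem 1.6]{OY}. As in \cite{OY}, the inputs are Conjecture \ref{conj:cap} and \cite[Theorem 1.1]{Woo19}, and we begin with Wooley's shifting argument \cite{Woo12}, which Oh and Yeon extended to arbitrary moments. They continue with a single Hardy--Littlewood dissection, and so have to follow the decay of an auxiliary exponential sum across each major arc. We let the height $Q$ of the dissection depend on the size of $f_d$. It then suffices to majorize the auxiliary sum by $Q^{-1}+W(\alpha_d)$, where $W$ is an average of Fej\'er kernels whose Fourier coefficients can be read off. The second integration variable, the smooth cut-offs, the transference principle, the pruning lemma and the moments with fractional powers of the auxiliary sum all disappear. One computation covers the major arcs for every $u$, and $d=2$ needs no separate treatment. Our use of the divisor bound is the idea behind Br\"udern's pruning lemma \cite[Lemma 2]{Bru}, and our use of positivity is that of \cite[Lemma 2.1]{Wat}.

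\medskip

Second, section \ref{sec5} removes the one appeal to Conjecture \ref{conj:cap}. We do not reprove that conjecture. The argument of section \ref{sec3} allows a free choice of moment within an interval, and ordinary decoupling reaches one of the permitted moments. The step that appears to be new is Lemma \ref{lem:short}, which shortens a Weyl sum and lowers its moment at the same time. Its proof uses two cases of the lower degree decoupling argument of Guo, Li, Yung and Zorin-Kranich \cite[section 3]{GLYZ}, itself modelled on \cite{Woo19}, together with interpolation and the broad--narrow argument of Bourgain and Guth \cite{BG}. For $d=3$, the intermediate bound \eqref{eq:end} is an eighth moment estimate of the kind due to Bombieri and Iwaniec \cite{BI}, which Bourgain \cite{Bou} treated by decoupling.

\section*{Structure of the paper and notation}

Section \ref{sec2} contains two elementary lemmas on shifts. In section \ref{sec3}, we state the major arcs estimate, Lemma \ref{lem:major}, and deduce Theorem \ref{thm:main}. Lemma \ref{lem:major} is proved from Conjecture \ref{conj:cap} in section \ref{sec4}, and unconditionally in section \ref{sec5}. A reader who wants only the theorem as stated in \cite{OY} may stop after section \ref{sec4}.

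We may suppose that $N\ge2$ is an integer. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Implicit constants may depend on $d,u,p$ and $\epsilon$, and the value of $\epsilon>0$ may change from line to line. Unless indicated otherwise, integrals are over $\ba\in\T^d=(\R/\Z)^d$. We identify $\ba$ with the polynomial $\ba(t)=\alpha_dt^d+\cdots+\alpha_1t$, and for an interval $I$ we put $f_I(\ba)=\sum_{n\in I}e(\ba(n))$. Throughout,
\[
D=d(d+1),\qquad v=u+1,\qquad H=N^v,\qquad F_X(\ba)=X^{-1/2}|f_d(\ba;X)|,
\]
and $N_0$ is the power of two with $2N\le N_0<4N$.

We use \cite[Theorem 1.1]{Woo19} in the following form: for distinct positive integers $j_1,\ldots,j_l$, complex numbers $a_n$ and $0<p\le l(l+1)$,
\[
\int_{\T^l}\Bigl|\sum_{1\le n\le X}a_ne(\beta_1n^{j_1}+\cdots+\beta_ln^{j_l})\Bigr|^pd\boldsymbol\beta\ll X^\epsilon\Bigl(\sum_n|a_n|^2\Bigr)^{p/2}.
\]
Taking $l=d$, and then $l=d-1$ with one coefficient $\alpha_i$ fixed, we obtain
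\begin{align}
\int F_X^p&\ll X^\epsilon&&(0<p\le D),\label{eq:V}\\
\int F_X^{D-2d}\,w(\alpha_i)&\ll X^\epsilon\int_0^1w&&(w\ge0,\ 1\le i\le d).\label{eq:V2}
\end{align}

\section{Preliminary shifts}\label{sec2}

For $y\in\Z$, let $T_y\ba$ be the polynomial $\ba(t+y)-\ba(y)$. The map $T_y$ preserves measure on $\T^d$, fixes $\alpha_d$, and replaces $\alpha_{d-1}$ by $\alpha_{d-1}+dy\alpha_d$. Moreover,
\begin{equation}\label{eq:shift}
|f_I(T_y\ba)|=|f_{I+y}(\ba)|.
\end{equation}
Put $F^*(\ba)=\max_{1\le y\le N}F_N(T_y\ba)$. The first lemma is the usual completion of sums.

\begin{lemma}\label{lem:max}
For $p\ge1$ and $w\ge0$, one has
\[
\int(F^*)^p\,w(\alpha_d)\ll(\log N)^p\int F_{N_0}^p\,w(\alpha_d).
\]
\end{lemma}

\begin{proof}
For $1\le y\le N$, orthogonality gives
\[
f_{(y,y+N]}(\ba)=\int_0^1f_d(\alpha_d,\ldots,\alpha_2,\alpha_1+\gamma;N_0)\sum_{y<m\le y+N}e(-\gamma m)\,d\gamma.
\]
The modulus of the last sum does not depend on $y$, and its integral is $O(\log N)$. Take the maximum over $y$ and apply Minkowski's inequality, noting that $w(\alpha_d)$ is unaffected by translations of $\alpha_1$.
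\end{proof}

Next we count the shifts that carry a given point into $\mathfrak D_u$. Let
\begin{equation}\label{eq:Q}
1\le Q\le\min\{N,N^u\}.
\end{equation}
All our estimates are uniform in $Q$. With $L=\lceil H/(4Q)\rceil$, define
\[
\phi_r(\alpha_d)=\frac1L\sum_{0\le b<L}e(drb\alpha_d),\qquad W_s(\alpha_d)=\frac1Q\sum_{1\le r\le Q}|\phi_r(\alpha_d)|^s.
\]
Since $|\phi_r|\le1$, the weight $W_s$ decreases with $s$. If $\|dr\alpha_d\|\le Q/H$, then the terms of $\phi_r$ lie on a quarter of the unit circle, so $|\phi_r(\alpha_d)|\ge2^{-1/2}$. Thus $W_s$ detects major arcs of height $Q$. The next lemma is a variant of a classical count.

\begin{lemma}\label{lem:count}
For every $\ba$, one has
\[
N^{-1}\#\{1\le y\le N:\ \|\alpha_{d-1}+dy\alpha_d\|\le N^{-u}\}\ll Q^{-1}+W_D(\alpha_d).
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are coprime integers $a,q$ with $1\le q\le H/Q$ for which $\eta=qd\alpha_d-a$ satisfies $|\eta|\le Q/H$. Put $\Lambda=\max\{q,H|\eta|\}$. We count the integer pairs $(y,m)$ with $1\le y\le N$ and $|\alpha_{d-1}+dy\alpha_d-m|\le N^{-u}$. For each of them,
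\[
|q\alpha_{d-1}+ay-qm|\le qN^{-u}+N|\eta|\le qN^{-u}+1,
\]
so $ay-qm$ takes $O(1+qN^{-u})$ values. Two pairs giving the same value differ by $(jq,ja)$, where $|j|q\le N$ and $|j\eta|\le2N^{-u}$, whence $|j|\le2N/\Lambda$. By \eqref{eq:Q} and the bounds $q\le H/Q$ and $q\le\Lambda$, the number of pairs is therefore
\[
\ll(1+qN^{-u})(1+N/\Lambda)\ll N/Q+N/\Lambda.
\]
This suffices if $\Lambda>Q$. If $\Lambda\le Q$, then each $r=jq$ with $1\le j\le Q/\Lambda$ satisfies $r\le Q$ and $\|dr\alpha_d\|\le Q/H$, and so $W_D(\alpha_d)\gg1/\Lambda$.
\end{proof}

\section{Level set dissections}\label{sec3}

The critical exponent in Theorem \ref{thm:main} is $D-2\kappa$, where
\[
\kappa=\begin{cases}u&\text{when }0<u\le1,\\ d/(d+1-u)&\text{when }1<u\le d-1.\end{cases}
\]
We have
\begin{equation}\label{eq:kappa}
2\kappa\le v\le d\qquad\text{and}\qquad\kappa\le u.
\end{equation}
This is clear for $u\le1$. For $u>1$, the inequality $2\kappa\le v$ is equivalent to $(v-2)(d-v)\ge0$, and then $\kappa\le v/2\le u$.

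\begin{lemma}\label{lem:major}
There is a real number $k\in[\kappa,v]$, depending only on $d$ and $u$, such that whenever $Q$ satisfies \eqref{eq:Q}, one has
\[
\int F_{N_0}^{D-2k}\,W_D\ll N^\epsilon\bigl(Q/H+N^{-k}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to show that
\begin{equation}\label{eq:goal}
\int_{\mathfrak D_u}F_N^{D-2\kappa}\ll N^{\epsilon-\kappa}.
\end{equation}
Indeed, this is the theorem for $p=D-2\kappa$. Larger $p$ follow from $|f_d|\le N$, and the smaller $p$ in (i) follow from H\"older's inequality on $\mathfrak D_u$.

The points with $F_N<1$ contribute at most $N^{-u}\le N^{-\kappa}$ to \eqref{eq:goal}. For $1\le\lambda\le N^{1/2}$, put
\[
E=\{\ba\in\mathfrak D_u:\ F_N(\ba)\ge\lambda\},\qquad Q=(N/\lambda^2)^\kappa,
\]
so that $1\le Q\le N^u$. On summing over dyadic $\lambda$, we see that \eqref{eq:goal} follows from
\begin{equation}\label{eq:level}
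\lambda^D\mes(E)\ll N^\epsilon Q^{-1}.
\end{equation}

If $Q>N$, then $u>1$ and $d/\kappa=d+1-u$. Hence \eqref{eq:V2} with $i=d-1$ gives
\[
\lambda^D\mes(E)\ll\lambda^{2d}N^{\epsilon-u}=N^\epsilon Q^{-1}(N/Q)^{d-u}\le N^\epsilon Q^{-1}.
\]

If $Q\le N$, then \eqref{eq:Q} holds. For $1\le y\le N$, the set $T_y^{-1}E$ has the same measure as $E$, and its points satisfy $F^*(\ba)\ge\lambda$ and $\|\alpha_{d-1}+dy\alpha_d\|\le N^{-u}$. Averaging over $y$ and using Lemma \ref{lem:count}, we get
\[
\mes(E)\ll\int_{\{F^*\ge\lambda\}}(Q^{-1}+W_D)
\le\lambda^{-D}Q^{-1}\int(F^*)^D+\lambda^{2k-D}\int(F^*)^{D-2k}\,W_D.
\]
Now Lemma \ref{lem:max}, \eqref{eq:V} and Lemma \ref{lem:major} yield
\[
\lambda^D\mes(E)\ll N^\epsilon\bigl(Q^{-1}+\lambda^{2k}Q/H+(\lambda^2/N)^k\bigr).
\]
Since $k\le v$ and $v\ge2\kappa$, the second term in parentheses is at most $Q(\lambda^2/N)^v\le Q^{-1}$. Since $k\ge\kappa$, the third is at most $Q^{-1}$. This proves \eqref{eq:level}.
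\end{proof}

\section{Major arcs estimates}\label{sec4}

For even moments, all the major arcs together are controlled by the one at the origin.

\begin{lemma}\label{lem:pos}
Let $k$ and $X$ be positive integers with $k\le d-1$ and $X^k\ll H$. Then
\[
\int F_X^{D-2k}\,W_2\ll N^\epsilon\Bigl(\frac QH+\int_{\|\alpha_d\|\le X^{-k}}F_X^{D-2k}\Bigr).
\]
\end{lemma}

\begin{proof}
We have
\[
W_2(\alpha_d)=\frac1{QL}\sum_{1\le r\le Q}\ \sum_{|b|<L}\Bigl(1-\frac{|b|}L\Bigr)e(drb\alpha_d).
\]
Hence $\widehat W_2(0)\le4Q/H$ and $\widehat W_2(n)=0$ for $|n|>dH$, while the divisor bound gives $0\le\widehat W_2(n)\ll N^\epsilon/H$ for $n\ne0$.

Let $\eta=\min\{X^{-k},(2dH)^{-1}\}$, so that $\eta\asymp1/H$, and let $\Delta(\alpha_d)=\max\{0,1-\|\alpha_d\|/\eta\}$. The Fourier coefficients $\widehat\Delta(n)=\eta\bigl(\frac{\sin\pi n\eta}{\pi n\eta}\bigr)^2$ are non-negative, and are $\gg1/H$ for $|n|\le dH$. Thus every Fourier coefficient of $W_2$ is at most a constant times the corresponding coefficient of $Q/H+N^\epsilon\Delta$. As $D-2k$ is even, $F_X^{D-2k}$ is a trigonometric polynomial with non-negative coefficients. Therefore
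\[
\int F_X^{D-2k}\,W_2\ll\int F_X^{D-2k}\,(Q/H+N^\epsilon\Delta),
\]
and the lemma follows from \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:major}, assuming Conjecture \ref{conj:cap}]
Take $k=\lceil\kappa\rceil$. By \eqref{eq:kappa}, we have $\kappa\le k\le v$ and $k\le\lceil d/2\rceil\le d-1$. Conjecture \ref{conj:cap} with $\sigma=k$ and $p=D-2k$, together with the symmetry $\ba\mapsto-\ba$, gives
\[
\int_{\|\alpha_d\|\le N_0^{-k}}F_{N_0}^{D-2k}\ll N^{\epsilon-k}.
\]
Since $W_D\le W_2$, it remains only to apply Lemma \ref{lem:pos} with $X=N_0$.
\end{proof}

The proof of \cite[Theorem 1.6]{OY} is now complete.

\section{Decoupling estimates}\label{sec5}

Here we prove Lemma \ref{lem:major} without Conjecture \ref{conj:cap}. Put $\rho=1-1/d$.

\begin{lemma}\label{lem:short}
Let $Z$ be a power of two, and let $M$ be the least power of two with $M\ge Z^\rho$. Let $\phi(\alpha_d)$ be a trigonometric polynomial of degree $O(Z^{d-1})$ with $|\phi|\le1$. Then, for real $k$ with $0<k\le d-1$, one has
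\[
\int|F_Z\phi|^{D-2k}\ll Z^\epsilon\int|F_M\phi|^{D-2k/\rho}.
\]
\end{lemma}

\begin{proof}[Unconditional proof of Lemma \ref{lem:major}]
First apply Lemma \ref{lem:short} with $k=d-1$, taking for $\phi$ the average of $e(b\alpha_d)$ over $0\le b<\lceil Z^{d-1}/4\rceil$. By \eqref{eq:V2} with $i=d$, this gives
\begin{equation}\label{eq:end}
\int_{\|\alpha_d\|\le Z^{1-d}}F_Z^{D-2(d-1)}\ll Z^\epsilon\int|F_M\phi|^{D-2d}\ll Z^\epsilon\int_0^1|\phi|^2\ll Z^{1-d+\epsilon}
\end{equation}
for every power of two $Z$.

Now let $j\ge0$ be the least integer with $(d-1)\rho^j\le v$, and take $k=(d-1)\rho^j$. Then $k\ge\rho v$, by minimality if $j\ge1$, and because $v\le d$ if $j=0$. Hence $\kappa\le v/2\le k\le v$. Let $N_{i+1}$ be the least power of two with $N_{i+1}\ge N_i^\rho$, so that $N_i\asymp N^{\rho^i}$. For $i<j$, the degree of $\phi_r$ is at most $dH\ll N_i^{d-1}$. We may therefore apply Lemma \ref{lem:short} $j$ times to each $\phi_r$, and sum over $r$, to obtain
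\[
\int F_{N_0}^{D-2k}\,W_D\le\int F_{N_0}^{D-2k}\,W_{D-2k}\ll N^\epsilon\int F_{N_j}^{D-2(d-1)}\,W_2.
\]
Since $N_j^{d-1}\asymp N^k\le H$, Lemma \ref{lem:pos} and \eqref{eq:end} show that the right hand side is $O(N^\epsilon(Q/H+N^{-k}))$.
\end{proof}

The proof of Lemma \ref{lem:short} uses two published results.

\medskip
\noindent\emph{Decoupling} (\cite{BDG}, in the form \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}). Let $l\ge1$ and $s=l(l+1)$, and let $\Gamma:[0,1]\to\R^l$ satisfy
\begin{equation}\label{eq:torsion}
\|\Gamma\|_{C^{l+1}}\ll1,\qquad|\det(\Gamma',\ldots,\Gamma^{(l)})|\gg1.
\end{equation}
Divide $[0,1]$ into dyadic intervals of length $\delta$. For each midpoint $c$, let $G_c$ be a function on $\R^l$ whose Fourier support consists of points $\Gamma(c)+\sum_{j=1}^lb_j\Gamma^{(j)}(c)$ with $b_j\ll\delta^j$. Then $\|\sum_cG_c\|_s\ll\delta^{-\epsilon}(\sum_c\|G_c\|_s^2)^{1/2}$.

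\medskip
\noindent\emph{Interpolation with change of measure} (\cite{SW}). Let $1\le p_0,p_1<\infty$ and $w\ge0$, and put $p_\theta=(1-\theta)p_0+\theta p_1$. Let $T$ be a linear operator between functions on two measure spaces. If $\int|Th|^{p_\theta}w^\theta\le A\int|h|^{p_\theta}$ holds for all $h$ when $\theta=0$ and when $\theta=1$, then it holds for $0\le\theta\le1$.

\medskip

We first move decoupling to the torus. For a polynomial $P=\sum_{j=0}^dP_jt^j$ and $\xi\in\Z^d$, put $\langle\xi,P\rangle=P_0+\sum_{j\ge1}P_j\xi_j$, and let $\ba+P$ have coordinates $\alpha_j+P_j$. Call a trigonometric polynomial on $\T^d$ \emph{adapted} to an interval $J$ if each of its frequencies $\xi$ satisfies
\[
|\langle\xi,(t-y)^j\rangle|\le(C|J|)^j\qquad(1\le j\le d,\ y\in\overline J).
\]
Here $C\ge1$ is a constant, on which implicit constants may depend. By the binomial theorem, it is enough to check one point $y\in\overline J$, at the cost of replacing $C$ by $C+1$. For the same reason, a polynomial adapted to $J$ is adapted to every interval containing $J$.

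In what follows, $X$ and $Y\le X$ are powers of two, and $\cP(Y)$ is the partition of $(0,X]$ into intervals $(y,y+Y]$. Fix a function $\psi(z)\asymp(1+|z|)^{-l-1}$ on $\R^l$ with compact Fourier support. One is obtained by convolving $(1+|z|)^{-l-1}$ with a non-negative, non-zero Schwartz function with compact Fourier support.

\begin{lemma}\label{lem:dec}
Let $\Gamma$ be a polynomial curve in $\R^l$ of degree at most $d$ satisfying \eqref{eq:torsion}. Put $s=l(l+1)$, $\delta=Y/X$ and $P_z(t)=z\cdot\Gamma(t/X)$, and let $\mu$ be the probability measure on $\R^l$ with density proportional to $\psi(\delta^lz)^s$. Suppose that $h_J$ is adapted to $J$, where $J$ runs over $m$ intervals of $\cP(Y)$. Then, for every $\ba$,
\[
\int\Bigl|\sum_Jh_J(\ba+P_z)\Bigr|^sd\mu(z)\ll\delta^{-\epsilon}m^{s/2-1}\sum_J\int|h_J(\ba+P_z)|^sd\mu(z).
\]
\end{lemma}

\begin{proof}
Let $cX$ be the midpoint of $J$. The frequencies of $z\mapsto e(P_z(0))h_J(\ba+P_z)$ are of the form $\langle\xi,\Gamma(t/X)\rangle$, with $\xi$ a frequency of $h_J$. By Taylor's formula, these equal $\Gamma(c)+\sum_{j=1}^db_j\Gamma^{(j)}(c)$ with $b_j\ll\delta^j$. By \eqref{eq:torsion}, any vector of length $O(\delta^l)$ can be absorbed into the terms with $j\le l$. This accounts both for the terms with $j>l$ and for the effect of multiplying by $\psi(\delta^lz)$. Apply decoupling to these products, and then H\"older's inequality in $J$.
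\end{proof}

Taking $\Gamma=(t,\ldots,t^d)$ and integrating over $\ba$, we obtain in particular
\begin{equation}\label{eq:full}
\int\Bigl|\sum_Jh_J\Bigr|^D\ll X^\epsilon m^{D/2-1}\sum_J\int|h_J|^D.
\end{equation}
At the lower exponent $D-2d$, we can insert the square of a second exponential sum.

\begin{lemma}\label{lem:bil}
Let $M\le X$ be powers of two, let $s=D-2d$, and let $h_J$ be adapted to $J$ for each $J\in\cP(M)$. Let $I_0$ be an interval whose points have distance between $X$ and $BX$ from $[0,X]$. Then every sum $g(\ba)=\sum_{n\in I_0}a_ne(\ba(n))$ satisfies
\[
\int|g|^2\Bigl|\sum_Jh_J\Bigr|^s\ll_BX^\epsilon\Bigl(1+\frac{M^d}{X^{d-1}}\Bigr)\|g\|_2^2\,\Bigl(\frac XM\Bigr)^{s/2-1}\sum_J\int|h_J|^s.
\]
\end{lemma}

\begin{proof}
For $M\le Y\le X$ and $K\in\cP(Y)$, put $h_K=\sum_{J\subseteq K}h_J$, which is adapted to $K$. Let $S(K)$ be the least constant such that $\int|g|^2|h_K|^s\le S(K)\|g\|_2^2$ for all sums $g$ as in the statement.

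Fix $y\in K$. Since $s$ is even, the integral of $e(\ba(n)-\ba(n'))|h_K|^s$ vanishes unless $(n-y)^d-(n'-y)^d\ll Y^d$. For $n,n'\in I_0$, this forces $n-n'\ll Y^d/X^{d-1}$. Split $g=\sum_Ig_I$ according to intervals $I$ of length $Y^d/X^{d-1}$. Each $g_I$ is then orthogonal in $L^2(|h_K|^s)$ to all but $O(1)$ of the others, and so
\begin{equation}\label{eq:orth}
\int|g|^2|h_K|^s\ll\sum_I\int|g_I|^2|h_K|^s.
\end{equation}
As $|g_I|^2\le(1+|I|)\|g_I\|_2^2$, the case $Y=M$ gives
\begin{equation}\label{eq:last}
S(J)\ll(1+M^d/X^{d-1})\int|h_J|^s\qquad(J\in\cP(M)).
\end{equation}

Now suppose that $M<Y\le X/2$, and put $Y'=\max\{M,Y^2/X\}$ and $\delta=Y'/X$. Given $I$, choose $t_0$ with $t_0X\in I\cap I_0$, and let
\[
\Gamma(t)=\bigl((t-t_0)^2,\ldots,(t-t_0)^d\bigr)\in\R^{d-1}.
\]
Its determinant in \eqref{eq:torsion} is a non-zero constant times $(t-t_0)^{d-1}$, and $1\le|t-t_0|\le B+1$ on $[0,1]$. Thus Lemma \ref{lem:dec} applies with $l=d-1$ to the intervals $K'\in\cP(Y')$ contained in $K$.

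The function $z\mapsto e(P_z(0))g_I(\ba+P_z)$ has frequencies $\Gamma(n/X)$ with $n\in I$, and these have length $\ll(Y/X)^{2d}\le\delta^{d-1}$. It therefore equals its convolution with a fixed Schwartz kernel dilated to scale $\delta^{1-d}$, whose modulus is at most a constant times the density of $\mu$. By the Cauchy--Schwarz inequality,
\[
|g_I(\ba)|^2\ll\int|g_I(\ba-P_z)|^2d\mu(z).
\]
Translating $\ba$, applying Lemma \ref{lem:dec} and translating back, we find that
\begin{align*}
\int|g_I|^2|h_K|^s&\ll\int|g_I(\ba)|^2\int|h_K(\ba+P_z)|^sd\mu(z)\,d\ba\\
&\ll_B\delta^{-\epsilon}(Y/Y')^{s/2-1}\sum_{K'}\iint|g_I(\ba-P_z)|^2|h_{K'}(\ba)|^sd\ba\,d\mu(z).
\end{align*}
Translation changes only the arguments of the coefficients of $g_I$, so the double integral is at most $S(K')\|g_I\|_2^2$. Hence \eqref{eq:orth} gives
\begin{equation}\label{eq:step}
S(K)\ll_B\delta^{-\epsilon}(Y/Y')^{s/2-1}\sum_{K'}S(K').
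\end{equation}

If $M=X$, the lemma is \eqref{eq:last}. Otherwise, pass from $Y=X$ to $Y=X/2$ by the triangle inequality, iterate \eqref{eq:step} until $Y=M$, and finish with \eqref{eq:last}. The ratio $X/Y$ is squared at each step except possibly the last. So there are $O(\log\log4X)$ steps, the product of the numbers $\delta^{-1}$ is at most $X^3$, and the accumulated loss is $O_B(X^\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Put $\theta=k/(d-1)$, $p=D-2k$ and $p_\theta=D-2d\theta$. Then $p_\theta=p-2\theta=D-2k/\rho$. Write
\[
A(X)=\int|F_X\phi|^p,\qquad R=\int|F_M\phi|^{p_\theta}.
\]
We must show that $A(Z)\ll Z^\epsilon R$. Let $B\ge4$ be a power of two, to be chosen in terms of $\epsilon$, and let $X$ be a power of two with $M\le X\le Z/B$. Divide $(0,BX]$ into $B$ intervals of length $X$, and call two of them \emph{separated} if they are neither equal nor adjacent. We claim that separated intervals $I,I'$ satisfy
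\begin{equation}\label{eq:broad}
X^{-p/2}\int|f_I|^{2\theta}|f_{I'}\phi|^{p_\theta}\ll_BZ^\epsilon(Z/X)^kR.
\end{equation}

Since shifts fix $\alpha_d$, we may use \eqref{eq:shift} to translate both intervals so that $I'=(0,X]$. For $J=(y,y+M]\in\cP(M)$, the function $f_J\phi$ is adapted to $J$, because $\phi$ depends only on $\alpha_d$ and has degree $O(M^d)$. The map $\xi\mapsto(\langle\xi,(t-y)^j\rangle)_{1\le j\le d}$ is an affine automorphism of $\Z^d$. In these coordinates, take a product of de la Vall\'ee Poussin multipliers of orders $\asymp M^j$. This gives an operator $\Pi_J$, of norm at most $3^d$ on every Lebesgue space, which fixes $f_J\phi$ and whose range consists of polynomials adapted to $J$, with a larger constant $C$. Put
\[
m=X/M,\qquad w=(X/Z)^{d-1}X^{-1}|f_I|^2,
\]
and consider, for arbitrary functions $h_J$, the inequality
\[
\int\Bigl|m^{-1/2}\sum_J\Pi_Jh_J\Bigr|^{D-2d\tau}w^\tau\ll_BZ^\epsilon\,\frac1m\sum_J\int|h_J|^{D-2d\tau}.
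\]
For $\tau=0$ it follows from \eqref{eq:full}. For $\tau=1$ it follows from Lemma \ref{lem:bil}, since $1+M^d/X^{d-1}\ll(Z/X)^{d-1}$. By interpolation, it holds for $\tau=\theta$. Take $h_J=M^{-1/2}f_J\phi$. By \eqref{eq:shift}, every integral on the right then equals $R$, and \eqref{eq:broad} follows.

At a given point $\ba$, let $I$ maximize $|f_I|$ among the $B$ intervals, and let $I'$ maximize $|f_{I'}|$ among those separated from $I$. Then $|f_d(\ba;BX)|\le3|f_I|+B|f_{I'}|$ and $|f_{I'}|\le|f_I|$. Consequently,
\[
|f_d(\ba;BX)|^p\le6^p\sum_I|f_I|^p+(2B)^p\sum_{I,I'\text{ separated}}|f_I|^{2\theta}|f_{I'}|^{p_\theta}.
\]
Multiply by $|\phi|^p$ and integrate. Using \eqref{eq:shift} in the first sum, and $|\phi|^p\le|\phi|^{p_\theta}$ with \eqref{eq:broad} in the second, we get
\[
A(BX)\le6^pB^{1-p/2}A(X)+O_B\bigl(Z^\epsilon(Z/X)^kR\bigr).
\]
Since $p/2-1-k\ge(d-1)(d-2)/2\ge0$, the quantity $a(X)=(X/Z)^kA(X)$ satisfies
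\[
a(BX)\le6^pa(X)+O_B(Z^\epsilon R).
\]
For powers of two $X$ with $M\le X<BM$, the triangle inequality, \eqref{eq:shift} and the bound $F_M^2\le M$ give
\[
A(X)\ll_BA(M)\le M^\theta R\ll(Z/M)^kR,
\]
so that $a(X)\ll_BR$. Starting from this range, we reach $Z$ in at most $\log Z/\log B$ steps. Therefore
\[
A(Z)=a(Z)\ll_BZ^{\epsilon+p\log6/\log B}R,
\]
and the lemma follows on taking $B$ large in terms of $d$ and $\epsilon$.
\end{proof}

\end{document}
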